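# A short proof of Hölder continuity for Monge–Ampère equations with singular measures

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Pham Hoang Hiep's theorem that, on a compact Kähler manifold, the equation $\omega_u^n=f\mu$ has a Hölder continuous solution when $\mu(B(z,r))\le Ar^{2n-2+\alpha}$ and $f\in L^p(\mu)$, $p>1$. The proof consists of an estimate of the Green kernel and two applications of the maximum principle to smooth functions. It uses no capacity, stability theorem, regularization of the solution or iteration.

*Keywords:* Monge–Ampère equation, Hölder continuity, maximum principle.

## 1. Introduction

Throughout, $(X,\omega)$ is a compact connected Kähler manifold of dimension $n\ge 1$ with $\int_X\omega^n=1$. We write $\rho$ for the geodesic distance, $B(z,r)$ for its balls, and $\omega_\varphi=\omega+dd^c\varphi$. A quasi-plurisubharmonic function $\varphi$ is $\omega$-psh if $\omega_\varphi\ge0$. Yau [Yau] solved $\omega_u^n=f\omega^n$ for smooth $f>0$. For $f\in L^p$ with $p>1$, Kołodziej found a continuous solution [Ko1] and later proved it Hölder continuous [Ko2]. Hiep [H] extended this to singular measures, and we give a new proof of his theorem.

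**Theorem A** ([H]). *Suppose that a positive Radon measure $\mu$ on $X$ satisfies, for some $A,\alpha>0$,*
$$\mu(B(z,r))\le Ar^{2n-2+\alpha}\qquad(z\in X,\ r>0).\tag{1}$$
*Let $p>1$, and let $0\le f\in L^p(\mu)$ with $\int_Xf\,d\mu=1$. Then $\omega_u^n=f\mu$ has a Hölder continuous $\omega$-psh solution $u$ with $\sup_Xu=0$. Its Hölder exponent and norm are controlled by $(X,\omega)$, $A$, $\alpha$, $p$ and an upper bound for $\|f\|_{L^p(\mu)}$.*

The two applications given in [H] follow as well.

**Corollary B.** *The conclusion holds for $\mu=\omega_\varphi\wedge\omega^{n-1}$ whenever $\varphi$ is $\omega$-psh and Hölder continuous.*

**Corollary C.** *The conclusion holds when $\mu$ is the area measure of a compact real hypersurface of class $C^1$.*

The proof in [H] dominates $\mu$ by the capacity, establishes a stability theorem, and then follows the gluing argument of [Ko2]. In [DDGHKZ] the gluing is replaced by Demailly's regularization and the Kiselman–Legendre transform. On that basis Dinh and Nguyên [DN] characterize the measures with Hölder continuous potentials and recover Theorem A. For $\mu=\omega^n$ there are also PDE proofs. The one in [GPTW] combines the same regularization with De Giorgi iteration, and the one in [HZ] combines a Kähler–Ricci flow with the Dinew–Zhang stability theorem. Each of these proofs starts from Kołodziej's $L^\infty$ estimate, regularizes $u$, and compares $u$ with its regularization through a stability estimate.

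We estimate $u(y)-u(x)$ directly. Green's formula gives $u(y)-u(x)\le g(x)\rho(x,y)^s$, with $g$ bounded in $L^1(\mu)$. We solve one auxiliary equation $\omega_w^n=c\,g^\theta\omega_u^n$ and maximize a Hölder quotient of $u$ weighted by $u-w/2$. At the maximum, the maximum principle bounds $g$ from above, which gives the Hölder estimate. The $L^\infty$ estimate is also proved here, by a single comparison. The only results quoted are the classical facts 2.1–2.4. As in [H], the exponent depends on all the data; [DDGHKZ], [DN] and [HZ] give explicit exponents, which we do not recover.

Several ideas come from earlier work. Comparison with an auxiliary Monge–Ampère equation is due to Chen–Cheng [CC] and Guo–Phong–Tong [GPT]. Proposition 3.1 is a known form of Kołodziej's estimate, and our proof combines that comparison with a concave function of the solution, as used by Guedj–Lu [GL1] (see also [GL2]). Proposition 4.1(a) is a one-sided inequality of Hajłasz type [Ha], and related kernel estimates appear in [H] and [DN]. Doubling the variables to prove Hölder bounds is the method of Ishii–Lions [IL], and our weight plays the role of the one in Błocki's gradient estimate [Bl]. Local holomorphic translations are used in the sup-convolutions of [CX] and [CL]. Finally, [HZ] reports that N. McCleerey announced in November 2026 a proof of the sharp range of exponents for $\mu=\omega^n$ by a two-point maximum principle. We have not seen that argument, and we claim no priority for using such a principle on this equation.

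## 2. Preliminaries

Let $\mathcal P$ be the set of smooth $\omega$-psh functions $\varphi$ with $\sup_X\varphi=0$. A *volume form* will always be smooth, strictly positive and of total mass one. The letter $C$ denotes positive constants that may change from line to line. In this section they depend only on $(X,\omega)$.

**2.1.** (Yau [Yau].) For every volume form $\nu$ there is $u\in\mathcal P$ with $\omega_u>0$ and $\omega_u^n=\nu$.

**2.2.** (Hörmander, Tian [Ti, Proposition 2.1].) There is $a>0$ such that $\int_Xe^{-a\varphi}\omega^n\le C$ for all $\varphi\in\mathcal P$.

**2.3.** (See [Au, Theorem 4.13].) The Green function $G(x,z)$ is smooth off the diagonal and satisfies $\int_XG(x,\cdot)\,\omega^n=0$. For smooth $\varphi$,
$$\varphi(x)=\int_X\varphi\,\omega^n-\int_XG(x,\cdot)\,dd^c\varphi\wedge\omega^{n-1}.$$
Moreover $G\ge-C$ and $|\nabla_xG|\le C\rho^{1-2n}$. Finally, $G\le C\rho^{2-2n}$ if $n\ge2$, and $G\le C(1+|\log\rho|)$ if $n=1$.

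**2.4.** (Bedford–Taylor [BT].) If continuous $\omega$-psh functions $u_j$ converge uniformly to $u$, then $u$ is $\omega$-psh and $\omega_{u_j}^n\to\omega_u^n$ weakly.

The geometry of $X$ enters the two-point argument through the following remark.

**2.5. Lemma.** *There are $r_0\in(0,1]$ and $C_0\geq 1$ with the following property. If $0<\delta=\rho(x_0,y_0)\le r_0$, there is a holomorphic map $\tau$ from a neighbourhood of $x_0$ to $X$ such that $\tau(x_0)=y_0$, the function $Q(x)=\rho(x,\tau(x))^2$ is smooth, and at $x_0$*
$$\tau^*\omega\le(1+C_0\delta)\,\omega,\qquad dd^cQ\le C_0\delta^2\,\omega.$$

*Proof.* Cover $X$ by finitely many coordinate balls $U$, so small that the chart extends past $\overline U$ and $\rho^2$ is smooth near $\overline U\times\overline U$. Choose $r_0$ so that any two points at distance at most $r_0$ lie in a common $U$. In that chart put $h=y_0-x_0$ and $\tau(x)=x+h$. Then $|h|\le C\delta$, and the first inequality holds because the coefficients of $\omega$ are Lipschitz.

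The smooth function $F(x,h)=\rho(x,x+h)^2$ satisfies $F(x,0)=0$ and $\nabla_hF(x,0)=0$ for every $x$. The same is therefore true of $\nabla_x^2F$, and Taylor's formula in $h$ gives $|\nabla_x^2F(x_0,h)|\le C|h|^2$. $\square$

## 3. Boundedness of the solutions

**3.1. Proposition.** *Let $u\in\mathcal P$ be such that $\nu=\omega_u^n$ is a volume form. Suppose that $b,B>0$ and $\int_Xe^{-b\varphi}d\nu\le B$ for all $\varphi\in\mathcal P$. Then*
$$-u\le b^{-1}\max\{4n,\ 8\log(3B)\}.$$

*Proof.* We may assume $M=-\min_X u>0$. For $T>M$ put $v=2+2u/T>0$. The integral $\int_Xv^{-n}d\nu$ is continuous in $T$ and tends to $2^{-n}$ as $T\to\infty$. It tends to $+\infty$ as $T\downarrow M$, because $u+M=O(\rho(\cdot,x_*)^2)$ near a minimum point $x_*$ of $u$, and $\rho(\cdot,x_*)^{-2n}$ is not integrable. We can therefore fix $T>M$ with $\int_Xv^{-n}d\nu=1$. By 2.1 there is $w\in\mathcal P$ with
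$$\omega_w^n=v^{-n}\omega_u^n.$$

At a minimum point of $\Psi=\frac T2\log v-w$ we have $0\le dd^c\Psi\le v^{-1}dd^cu-dd^cw$, that is,
$$v^{-1}\omega_u\ge\omega_w+(v^{-1}-1)\,\omega.$$
The positive forms $v^{-1}\omega_u$ and $\omega_w$ have the same $n$-th power, so $v\ge1$ at this point. Since $w\le0$, it follows that $\Psi\ge0$ on $X$. Thus
$$v^{-n}\le e^{-2nw/T}.$$

If $T\le4n/b$ we are done. Otherwise $v^{-n}\le e^{-bw/2}$. Where $u\ge-T/4$ we have $v^{-n}\le2/3$, and elsewhere $1\le e^{-bT/8}e^{-bu/2}$. Hence, on all of $X$,
$$v^{-n}\le\tfrac23+e^{-bT/8}e^{-bu/2}e^{-bw/2}.$$
Integrating against $\nu$ and using the Cauchy–Schwarz inequality, we get $1\le\frac23+Be^{-bT/8}$. So $M<T\le 8b^{-1}\log(3B)$. $\square$

## 4. Pointwise estimates in potential theory

From now on $0<\alpha\le1$ and $s=\alpha/3$. This is no restriction in Theorem A: as $X$ is compact, (1) remains true, with a larger $A$, when $\alpha$ is decreased. In this section constants depend only on $(X,\omega)$ and $\alpha$.

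**4.1. Proposition.** *There are $b,C>0$ and, for each $\varphi\in\mathcal P$, a smooth function $g_\varphi\ge1$ such that:*

(a) *$\varphi(y)-\varphi(x)\le g_\varphi(x)\,\rho(x,y)^s$ for all $x,y\in X$;*

(b) *$e^{-b\varphi}\le Cg_\varphi$ on $X$;*

(c) *$\int_Xg_\varphi\,d\mu\le CA$ for every measure $\mu$ satisfying (1).*

*Proof.* (a) Let $x,y,z$ be distinct, and put $\delta=\rho(x,y)$ and $t=\rho(x,z)$. We claim that
$$G(x,z)-G(y,z)\le C_1(\delta/t)^s\,t^{2-2n-s}.\tag{2}$$
If $t\le2\delta$, the upper and lower bounds for $G$ show that the left side is at most $Ct^{2-2n-s}$, in every dimension. If $t>2\delta$, a minimizing geodesic from $x$ to $y$ stays at distance at least $t/2$ from $z$, so the left side is at most $C(\delta/t)\,t^{2-2n}$. In both cases (2) follows, since $t$ is bounded.

Let $\sigma=\omega_\varphi\wedge\omega^{n-1}$, which is a probability measure. By 2.3 and (2),
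$$\varphi(y)-\varphi(x)=\int_X[G(x,z)-G(y,z)]\,d\sigma(z)\le\delta^sg_0(x),\qquad g_0(x)=C_1\int_X\rho(x,z)^{2-2n-2s}d\sigma(z).$$
The function $g_0$ is continuous, because $\sigma$ has bounded density and $2n-2+2s<2n$. Take for $g_\varphi$ any smooth function between $g_0+1$ and $g_0+2$.

(b) Fix $x$ and put $r=g_\varphi(x)^{-1/s}\le1$. By (a), $\varphi\le\varphi(x)+1$ on $B(x,r)$, a ball of volume at least $r^{2n}/C$. So 2.2 gives $e^{-a\varphi(x)}r^{2n}\le C$. This is (b) with $b=as/(2n)$.

(c) Let $R=2\operatorname{diam}X$. By (1), $\mu$ has no atoms and $\mu(X)\le CA$. Splitting $X\setminus\{z\}$ into the annuli $2^{-k-1}R\le\rho(\cdot,z)<2^{-k}R$, we obtain
$$\int_X\rho(x,z)^{2-2n-2s}d\mu(x)\le CA\sum_{k\ge0}2^{-k(\alpha-2s)}\le CA$$
for every $z$. Now integrate against $\sigma$ and use Fubini's theorem. $\square$

## 5. Main results

We fix the functions $g_\varphi$ of Proposition 4.1. Theorem A will follow from an a priori estimate.

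**5.1. Theorem.** *Let $u\in\mathcal P$ be such that $\nu=\omega_u^n$ is a volume form. Suppose that, for some $\theta,K>0$,*
$$\int_Xg_\varphi^{2\theta}\,d\nu\le K\qquad\text{for all }\varphi\in\mathcal P.\tag{3}$$
*Then $|u|\le C$ and $|u(x)-u(y)|\le C\rho(x,y)^{2\beta}$, where $\beta,C>0$ depend only on $(X,\omega)$, $\alpha$, $\theta$ and $K$.*

*Proof.* Put $I=\int_Xg_u^\theta\,d\nu$, so that $1\le I\le K$. By 2.1 there is $w\in\mathcal P$ with
$$\omega_w^n=I^{-1}g_u^\theta\,\omega_u^n.\tag{4}$$
For each $\varphi\in\mathcal P$, (3) and the Cauchy–Schwarz inequality show that $g_\varphi^\theta$ has integral at most $K$ against both $\omega_u^n$ and $\omega_w^n$. Also $e^{-b\theta\varphi}\le Cg_\varphi^\theta$ by 4.1(b). So Proposition 3.1 applies to $u$ and to $w$, and gives a uniform $M\ge1$ with $-M\le u,w\le0$. Set
$$V=2M+u-\frac w2,\qquad\beta=\min\Big\{\frac{s\theta}{2(n+\theta)},\ \frac1{24C_0M}\Big\}.$$
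Then $M\le V\le3M$ and $\beta<1/2$.

We may assume that $u$ is not constant. Since $u$ is smooth and $2\beta<1$, the quotient
$$\frac{u(y)-u(x)}{\rho(x,y)^{2\beta}\,V(x)^{1-\beta}}$$
extends continuously by zero to the diagonal. It therefore attains a positive maximum at a pair $x_0\ne y_0$. Write
$$m=u(y_0)-u(x_0)\in(0,M],\qquad\delta=\rho(x_0,y_0).$$
As $1\le V\le3M$, it suffices to prove that $m\le C\delta^{2\beta}$. This is clear if $\delta>r_0$. So let $\delta\le r_0$, and take $\tau$ and $Q$ from Lemma 2.5.

Put $\varepsilon=(1-\beta)m/V(x_0)$. Then
$$\frac m{6M}\le\varepsilon\le1,\qquad C_0\beta m\le\frac\varepsilon4.\tag{5}$$
By maximality and the weighted arithmetic–geometric mean inequality, near $x_0$ we have
$$u\circ\tau-u\le m\Big(\frac Q{\delta^2}\Big)^{\beta}\Big(\frac V{V(x_0)}\Big)^{1-\beta}\le\frac{\beta m}{\delta^2}\,Q+\varepsilon V.$$
The two outer terms are smooth and both equal $m$ at $x_0$. Their complex Hessians at $x_0$ therefore satisfy the same inequality. By Lemma 2.5 and (5), at $x_0$,
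$$dd^c(u\circ\tau-u)=\tau^*\omega_u-\omega_u+\omega-\tau^*\omega\ \ge\ -\omega_u-C_0\delta\,\omega,$$
$$dd^c\Big(\frac{\beta m}{\delta^2}\,Q+\varepsilon V\Big)\ \le\ \frac\varepsilon4\,\omega+\varepsilon\Big(\omega_u-\frac12\omega_w-\frac12\omega\Big).$$
Combining these gives
$$(1+\varepsilon)\,\omega_u\ge\frac\varepsilon2\,\omega_w+\Big(\frac\varepsilon4-C_0\delta\Big)\omega\qquad\text{at }x_0.\tag{6}$$

If $\varepsilon\le4C_0\delta$, then $m\le24C_0M\delta\le C\delta^{2\beta}$ by (5). Otherwise (5) and (6) give
$$\omega_u\ge\frac\varepsilon4\,\omega_w\ge\frac m{24M}\,\omega_w\qquad\text{at }x_0.$$
Taking $n$-th powers and using (4), we find $m^ng_u(x_0)^\theta\le K(24M)^n$. On the other hand, $g_u(x_0)\ge m\delta^{-s}$ by 4.1(a). Hence
$$m^{n+\theta}\le K(24M)^n\,\delta^{s\theta}.$$
Since $\delta\le1$, the choice of $\beta$ gives $m\le C\delta^{2\beta}$. $\square$

*Proof of Theorem A.* We may assume $p<\infty$. Put $q=p/(p-1)$. We approximate $f\mu$ by volume forms that satisfy (3) uniformly.

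Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[1,\infty)$. For small $t>0$ let $k_t(x,z)$ be $\chi(\rho(x,z)^2/t^2)$, divided by the function of $z$ that makes $\int_Xk_t(\cdot,z)\,\omega^n=1$. This kernel is smooth, is at most $Ct^{-2n}$, and vanishes for $\rho(x,z)\ge t$. For a finite positive measure $\lambda$ put
$$\lambda_t=\Big(\int_Xk_t(\cdot,z)\,d\lambda(z)\Big)\,\omega^n.$$
Then $\lambda_t$ is smooth, has the same mass as $\lambda$, and tends weakly to $\lambda$ as $t\to0$.

The measures $\mu_t$ satisfy (1) with $CA$ in place of $A$. Indeed, if $r\ge t$ then $\mu_t(B(z,r))\le\mu(B(z,2r))$. If $r<t$, the density of $\mu_t$ is at most $CAt^{\alpha-2}\le CAr^{\alpha-2}$. Hölder's inequality for the measure $k_t(x,z)\,\omega^n(x)\,d\mu(z)$ and 4.1(c) now give, for all $\varphi\in\mathcal P$,
$$\int_Xg_\varphi^{1/q}\,d(f\mu)_t\le\|f\|_{L^p(\mu)}\Big(\int_Xg_\varphi\,d\mu_t\Big)^{1/q}\le CA^{1/q}\|f\|_{L^p(\mu)}.$$
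The measure $\omega^n$ also satisfies (1), so $\int_Xg_\varphi^{1/q}\omega^n\le\int_Xg_\varphi\,\omega^n\le C$. Hence the volume forms
$$\nu_t=(1-t)(f\mu)_t+t\,\omega^n$$
satisfy (3) with $\theta=1/(2q)$ and $K=C(1+A^{1/q}\|f\|_{L^p(\mu)})$.

By 2.1 there are $u_t\in\mathcal P$ with $\omega_{u_t}^n=\nu_t$. By Theorem 5.1 they are bounded in $C^{0,2\beta}(X)$, independently of $t$. By the Arzelà–Ascoli theorem they converge uniformly, along a sequence $t\to0$, to a function $u$ with the same Hölder bound and with $\sup_Xu=0$. By 2.4, $u$ is $\omega$-psh and $\omega_u^n=\lim\nu_t=f\mu$. $\square$

*Proof of Corollary B.* Let $\alpha\le1$ be a Hölder exponent of $\varphi$. For small $r$, the function $\eta=\chi(\rho(\cdot,z)^2/4r^2)$ equals $1$ on $B(z,r)$, vanishes outside $B(z,2r)$, and satisfies $|dd^c\eta|\le Cr^{-2}$. Hence
$$\mu(B(z,r))\le\int_X\eta\,\omega^n+\int_X(\varphi-\varphi(z))\,dd^c\eta\wedge\omega^{n-1}\le Cr^{2n-2+\alpha}.$$
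Since $\mu(X)=1$, (1) holds for all $r$. $\square$

*Proof of Corollary C.* The hypersurface is covered by finitely many Lipschitz graphs over domains of $\mathbb R^{2n-1}$, so (1) holds with $\alpha=1$. $\square$

## REFERENCES

[Au] T. Aubin, *Some nonlinear problems in Riemannian geometry*, Springer, Berlin, 1998.

[BT] E. Bedford and B. A. Taylor, The Dirichlet problem for a complex Monge–Ampère equation, Invent. Math. 37 (1976), 1–44.

[Bl] Z. Błocki, A gradient estimate in the Calabi–Yau theorem, Math. Ann. 344 (2009), 317–327.

[CC] X. Chen and J. Cheng, On the constant scalar curvature Kähler metrics (I): a priori estimates, J. Amer. Math. Soc. 34 (2021), 909–936.

[CX] J. Cheng and Y. Xu, Regularization of $m$-subharmonic functions and Hölder continuity, arXiv preprint.

[CL] J. Chu and Y. Liu, Alternative proof of the gradient estimate for complex Hessian equations, arXiv:2609.33091.

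[DDGHKZ] J.-P. Demailly, S. Dinew, V. Guedj, P. H. Hiep, S. Kołodziej and A. Zeriahi, Hölder continuous solutions to Monge–Ampère equations, J. Eur. Math. Soc. 16 (2014), 619–647.

[DN] T.-C. Dinh and V.-A. Nguyên, Characterization of Monge–Ampère measures with Hölder continuous potentials, J. Funct. Anal. 266 (2014), 67–84.

[GL1] V. Guedj and C. H. Lu, Quasi-plurisubharmonic envelopes 1: uniform estimates on Kähler manifolds, arXiv:2106.04273.

[GL2] V. Guedj and C. H. Lu, Uniform estimates: from Yau to Kołodziej, arXiv:2502.02313.

[GPT] B. Guo, D. H. Phong and F. Tong, On $L^\infty$ estimates for complex Monge–Ampère equations, Ann. of Math. 198 (2023), 393–418.

[GPTW] B. Guo, D. H. Phong, F. Tong and C. Wang, On the modulus of continuity of solutions to complex Monge–Ampère equations, arXiv:2112.02354.

[Ha] P. Hajłasz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996), 403–415.

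[H] P. H. Hiep, Hölder continuity of solutions to the Monge–Ampère equations on compact Kähler manifolds, Ann. Inst. Fourier 60 (2010), 1857–1869.

[HZ] Y. Hu and B. Zhou, Hölder estimates for complex Monge–Ampère equations with $L^p$ densities on Kähler manifolds, arXiv:2612.17031.

[IL] H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990), 26–78.

[Ko1] S. Kołodziej, The complex Monge–Ampère equation, Acta Math. 180 (1998), 69–117.

[Ko2] S. Kołodziej, Hölder continuity of solutions to the complex Monge–Ampère equation with the right-hand side in $L^p$: the case of compact Kähler manifolds, Math. Ann. 342 (2008), 379–386.

[Ti] G. Tian, On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$, Invent. Math. 89 (1987), 225–246.

[Yau] S.-T. Yau, On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I, Comm. Pure Appl. Math. 31 (1978), 339–411.
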